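\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Young's Double-Slit Interference with N00N States Prepared at Logarithmic Photon Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A N00N state of $N$ photons produces double-slit fringes $N$ times denser than those of one photon. Published linear-optical sources of large N00N states either succeed rarely or consume a fixed fraction of their input. We show theoretically that beam splitters, photon counters, and feedback convert three $n$-photon number states, together with $o(\log n)$ auxiliary photons, into a N00N state holding all but $15\log_2 n$ of the input photons. The heralding probability and the fidelity both tend to one as $n$ grows. So does the visibility of the centroid fringes, for which the classical limit is $2^{1-N}$. We also prove that every such conversion of number states must lose at least a logarithmic number of photons, so the loss is optimal up to a constant factor.
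\end{abstract}

\maketitle

The period of Young's fringes is set by the wavelength when photons pass the slits independently. It shrinks by a factor of $N$ when they pass together, in the N00N state $(|N,0\rangle+|0,N\rangle)/\sqrt2$. This effect underlies quantum lithography \cite{boto} and Heisenberg-limited interferometry \cite{dowling}. Both applications call for large $N$, and therefore for a source that wastes few photons.

Kim \textit{et al.} observed double-slit fringes of a heralded three-photon N00N state with visibility $0.49\pm0.09$ \cite{kim}. The optical centroid measurement \cite{tsang,shin} has since removed the need for all the photons to arrive at one point, and has shown spatial fringes of up to four photons \cite{rozema}. Temporal fringes have been seen with five \cite{afek}. Heralding schemes exist for every $N$ \cite{kok,fiurasek,pryde,mccusker}, but their success probabilities fall quickly as $N$ grows. This remains true of the much improved family found recently by Armezzani \textit{et al.} \cite{armezzani}.

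The closest earlier work is that of Cable and Dowling \cite{cable}, who obtained approximate N00N states with high probability from two large number states and feed-forward. Their mean fidelity is $0.87$, $0.94$, or $0.98$ when one third, one half, or two thirds of the input is detected in a first stage, and a correction stage removes a further fraction. Cable, Lalo\"e, and Mullin noted that this loss can outweigh the advantage of the N00N state in phase estimation \cite{clm}. We know of no published scheme in which the success probability, the fidelity, and the retained fraction of photons approach one together.

In this paper, we give such a scheme and show that its photon loss, which is only logarithmic in $N$, has the smallest possible order. The result is theoretical and assumes ideal components. We draw on the relative phase that detection creates between number states \cite{javanainen,molmer,sanders}, on its use for uniting condensates \cite{molmer2}, and on adaptive nulling \cite{dolinar,wiseman}. The new element is a measurement that locks both terms of a superposition at once without distinguishing them. It requires a third beam. With $\omega=e^{2\pi i/3}$, the phase patterns $(1,1,1)$ and $(1,\omega,\omega^2)$ leave a tritter by different ports, and the remaining port is dark for both. This common dark port supplies an error signal at a very small cost in photons.

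The setup is as follows. Fix an accuracy $\eps$ with $n^{-1/20}\le\eps\le\eps_0$. Here $\eps_0$ is a small absolute constant, and $C$ and all constants in $O(\cdot)$ are also absolute. Three bright beams $j=0,1,2$ carry $|n,n,n\rangle$, with $M=3n$ photons in all. Two further modes carry a small seed $(|k,0\rangle+|0,k\rangle)/\sqrt2$, where $k$ is the least multiple of three above $\eps^{-8}$. We show later how to make the seed from number states.

A passive network is determined by its action on coherent amplitudes. We therefore describe ours through the amplitudes $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ of the bright beams at the input. A controller stores three phases $\hat\theta_j$. Phase shifters and a tritter define modes $x,y,w$, whose amplitudes $X,Y,W$ are
\begin{equation}
\frac{1}{\sqrt3}\sum_j\omega^{-rj}e^{-i\hat\theta_j}\alpha_j,\qquad r=0,1,2.
\label{forms}
\end{equation}
Each round before the last diverts amplitudes $L\alpha$ toward the counters, where the matrix $L$ depends on earlier counts. It leaves the field $T\alpha$, where $T=(1-A)^{1/2}$ and $A$ is the sum of $L^\dag L$ over the rounds so far. The map from the old $T\alpha$ to the pair consisting of $L\alpha$ and the new $T\alpha$ preserves the norm, so beam splitters with vacuum ports realize it.

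The first round uses up the seed. A fraction $k/M$ of each bright beam is tapped. The seed modes, with amplitudes $\sigma_0$ and $\sigma_1$, are split into three local oscillators $(\sigma_0+\omega^j\sigma_1)/\sqrt3$. Tap $j$ meets oscillator $j$ in an eight-port homodyne detector \cite{walker}. For signal $\gamma$ and oscillator $\lambda$, its four counters receive $(\lambda\pm\gamma)/2$ and $(i\lambda\pm\gamma)/2$. Let $D_1$ and $D_2$ be the count differences within the two pairs, and let $D=D_1+iD_2$. The controller sets $\hat\theta_j=\arg D$ for each $j$.

Next come feedback rounds $t=0,\dots,J-1$. In each of them four counters receive
\begin{equation}
\frac{\lambda(Y-X)\pm gW}{2\sqrt M},\qquad
\frac{i\lambda(X+Y)\pm gW}{2\sqrt M},
\label{counters}
\end{equation}
with $\lambda^2=20$ and $g=g_t=2^t/\eps$. Their total mean count is
\begin{equation}
\mu=\left[\lambda^2(|X|^2+|Y|^2)+g^2|W|^2\right]/M,
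\label{mean}
\end{equation}
so that $\|L\|^2=g_t^2/M$. We label real vectors $\delta$ with $\sum_j\delta_j=0$ by
\begin{equation}
z=\frac i3\sum_j\omega^{-j}\delta_j,\qquad |z|^2=|\delta|^2/6.
\end{equation}
The controller forms $D$ as before, and adds to $\hat\theta$ the vector labeled by $\hat z=D/(\lambda g)$. We take $J$ to be the largest integer with $g_J\le\eps\sqrt M$. Then $J\le\frac12\log_2n$, and $\|A\|\le\eps^2$ throughout.

The last round acts on the amplitudes $X',Y',W'$ obtained by applying eq.~(\ref{forms}) to $T\alpha$. It uses eq.~(\ref{counters}) with $g=\sqrt M$ and $\lambda=\eps^{-3}$. This empties $w$ and attenuates $x$ and $y$ equally. With $\hat z=D/(\lambda\sqrt M)$, a beam splitter then forms the two outputs
\begin{equation}
\frac{x+\hat z^*y}{\sqrt{1+|\hat z|^2}},\qquad
\frac{y-\hat z x}{\sqrt{1+|\hat z|^2}}.
\label{rotate}
\end{equation}
This step resembles the measurement and displacement of continuous-variable teleportation \cite{braunstein}. A final phase shift, specified below, fixes the phase of the superposition.

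The record $R$ of all counts determines the output photon number $N$. We measure performance by $\F=\sum_RP(R)F(R)$, where the sum runs over accepted records and $F(R)$ is the fidelity with the $N$-photon N00N state. Thus $\F$ is the heralding probability times the mean fidelity. Our main result is that, when we accept exactly the records with
\begin{equation}
N\ge 3n-14\log_2n-C\eps^{-8},
\label{accept}
\end{equation}
the scheme achieves
\begin{equation}
\F\ge1-C\eps^{1/3}.
\label{main}
\end{equation}

To prove this we treat separately the seeds $|k,0\rangle$ and $|0,k\rangle$, which we call branches $b=0$ and $b=1$. We first analyze a classical model, in which the bright beams are coherent states with $\alpha_j=\sqrt n\,e^{i\theta_j}$ and the phases $\theta_j$ are independent and uniform. We then show that number states give almost the same statistics. We write $p_r=r^re^{-r}/r!$, with $p_0=1$. For $r\ge1$, Stirling's bounds give $1/(e\sqrt r)\le p_r\le(2\pi r)^{-1/2}$.

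The first step is to check the seed round. Suppose that $b=0$ and that the seed were a coherent state of mean photon number $k$ and phase $\phi$. Then the $j$th value of $D$ would have mean $(k/3)e^{i(\theta_j-\phi)}$ and variance $2k/3$. By Chebyshev's inequality, the three differences $\theta_j-\hat\theta_j$ would lie within $\eps$ of a common value, except with probability $O(1/k\eps^2)$. The operator $|k\rangle\langle k|$ is at most $1/p_k$ times the phase average of this coherent state. For the actual seed the failure probability is therefore $O(k^{-1/2}\eps^{-2})=O(\eps^2)$.

In branch 1, oscillator $j$ has the extra phase $\omega^j$. Counts do not change when a signal and its oscillator receive the same phase. Hence branch 1 at phases $\theta_j+2\pi j/3$ has exactly the same first-round statistics as branch 0 at phases $\theta_j$. In branch $b$ we accordingly define the error $z$ as the label of $\delta_j=\theta_j-\hat\theta_j-2\pi jb/3$, after removing the common phase. A successful seed round gives $|z_0|\le\eps$, and each feedback round replaces $z$ by $z-\hat z$.

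Expanding eq.~(\ref{forms}), we find, up to the common phase,
\begin{equation}
\frac{(X,Y,W)}{\sqrt M}=O(|z|^2)+
\begin{cases}(1,\,z,\,-z^*),&b=0,\\(-z^*,\,1,\,z),&b=1.\end{cases}
\label{local}
\end{equation}
The signs in eq.~(\ref{counters}) were chosen so that, in \emph{both} branches, the four amplitudes have moduli
\begin{equation}
\tfrac12|\lambda\pm gz|,\qquad \tfrac12|i\lambda\pm gz|,
\label{moduli}
\end{equation}
up to errors $O(\lambda|z|+g|z|^2)$. Also $\E\hat z=z+O(|z|^2)$ in both branches. The counters thus learn the error and almost nothing about $b$.

We now follow the error through the feedback rounds. We say that round $t$ is locked if $|z_t|\le r_0$, where $r_0$ is a small absolute constant. Put $\xi_t=g_tz_t$, so that $\xi_{t+1}=2(\xi_t-D/\lambda)$. In a locked round,
\[
|\xi_t-\E D/\lambda|\le Cr_0|\xi_t|,\qquad \mu_t\le20+1.1|\xi_t|^2.
\]
The counts are independent Poisson variables, so $\E|D-\E D|^2=\mu_t$ and $\E|D-\E D|^4\le3\mu_t^2+\mu_t$. For small $r_0$, conditionally on $\theta$ and the past, it follows that
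\begin{equation}
\begin{split}
\E|\xi_{t+1}|^2&\le4+|\xi_t|^2/4,\\
(\E|\xi_{t+1}|^4)^{1/4}&\le3+0.7|\xi_t|.
\end{split}
\label{recursion}
\end{equation}
Let $S_t=|\xi_t|^2$ if the seed round succeeded and all earlier feedback rounds were locked, and let $S_t=0$ otherwise. Since $S_0\le1$, eq.~(\ref{recursion}) gives $\E S_t\le16/3$ and $\E S_t^2\le10^4$. The probability of ever losing lock is at most $\sum_t\E S_t/(r_0g_t)^2=O(\eps^2)$.

Except with probability $O(\eps^2)$, we also have $|\xi_J|\le1/\eps$. Because $g_J>\eps\sqrt M/2$, the quantity $\zeta=\sqrt Mz_J$ then obeys $|\zeta|\le2\eps^{-2}$. The disturbance of the remaining field is bounded by
\[
|\alpha-T\alpha|\le|A\alpha|\le\frac{k}{\sqrt M}+\sum_{t<J}\frac{g_t\sqrt{\mu_t}}{\sqrt M}.
\]
On locked runs the right side has expectation $O(\eps)$. It is therefore at most $\sqrt\eps$, except with probability $O(\sqrt\eps)$. We call a run regular if the seed round succeeds, lock is kept, $|\zeta|\le2\eps^{-2}$, and $|A\alpha|\le\sqrt\eps$. Runs are regular with probability $1-O(\sqrt\eps)$.

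In a regular run, eq.~(\ref{local}) holds for $(X',Y',W')$ with absolute errors $O(\sqrt\eps)$ in these amplitudes. In the last round, eq.~(\ref{moduli}) then holds with $gz=\zeta$ and errors $O(\sqrt\eps)$. The estimate $\sqrt M\hat z$ has mean $\zeta+O(\sqrt\eps)$, and its variance is $\mu/\lambda^2\le1+O(\eps^2)$. Three properties of the classical model follow.

(i) \emph{Few photons are counted.} Summing the first line of eq.~(\ref{recursion}) gives $\sum_{t\le J}S_t\le\frac43(1+4J+\mathcal M)$, where $\mathcal M$ is a martingale of variance at most $10^4J$. On locked runs, $\sum_t\mu_t$ is thus at most $26J+O(1+|\mathcal M|)$. The counts minus their conditional means, stopped when lock is lost, form another martingale of variance $O(J)$. We apply Chebyshev's inequality to both, allowing a total deviation of $\log_2n+\eps^{-8}$. The first and last rounds remove $O(\eps^{-8})$ photons from the bright beams, again by Chebyshev's inequality. Hence eq.~(\ref{accept}) holds with probability $1-O(\sqrt\eps)$, where $N$ means $M$ minus the number of photons removed from the bright beams.

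(ii) \emph{The light leaves by the correct output.} Let $v$ be the fraction of the output intensity in the wrong mode, which is the second output for $b=0$ and the first for $b=1$. By eq.~(\ref{rotate}), $v\le|Y'/X'-\hat z|^2$ for $b=0$, and $v\le|X'/Y'+\hat z^*|^2$ for $b=1$. In a regular run either bound gives
\begin{equation}
\E[Mv]\le1+O(\eps).
\label{wrong}
\end{equation}

(iii) \emph{The record hides the branch.} Poisson distributions with means $a^2$ and $a'^2$, where $a,a'\ge0$, differ by at most $|a-a'|$ in total variation. We couple the two branches, with the phase offset above, so that they share the record and hence $z$ for as long as possible. By eq.~(\ref{moduli}), locked round $t$ breaks the coupling with probability $O[(\sqrt{S_t}+S_t)/g_t]$. These terms have total expectation $O(\eps)$. The last round and the irregular runs add $O(\sqrt\eps)$. The two distributions of $R$ therefore differ by $O(\sqrt\eps)$.

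With the classical model understood, we turn to the actual input. It has the exact expansion \cite{sanders}
\begin{equation}
|n,n,n\rangle=p_n^{-3/2}\int d\theta\,e^{-in\sum_j\theta_j}|\alpha(\theta)\rangle,
\label{phase}
\end{equation}
where $d\theta$ is the uniform probability measure. In a fixed branch, the record $R$ takes $|\alpha(\theta)\rangle$ to $f_R(\theta)|\beta_R(\theta)\rangle$. Here $\beta_R$ is the two-mode output amplitude, and $|f_R|^2d\theta$ is the joint distribution of $R$ and $\theta$ in the classical model. Let $\Psi_R$ be the unnormalized quantum output, so that $\sum_R\|\Psi_R\|^2=1$. We make two truncations, each of which changes the family $(\Psi_R)$ by $O(\eps^2)$ in summed squared norm.

The first keeps only phases with $|z|\le\eps$ just before the last round. At that moment $T^2\ge1/2$, so
\[
|\langle T\alpha(\theta)|T\alpha(\theta')\rangle|\le\prod_je^{-n[1-\cos(\theta_j-\theta_j')]/2}.
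\]
The average of this kernel over $\theta'$ is $O(n^{-3/2})=O(p_n^3)$. By the Schur test, the squared norm of the discarded part is at most a constant times its classical probability, which is $O(\eps^2)$. The last round, summed over its outcomes, preserves this norm.

The second truncation drops the records with $N<(1-\eps)M$. For the retained phases, the conditional mean numbers of bright photons sent to the counters sum to $O(\eps^2M)$ on every run. The Chernoff bound then gives these records classical probability at most $e^{-\eps M/2}$. By the Cauchy--Schwarz inequality, their quantum weight is at most $p_n^{-3}e^{-\eps M/2}=O(\eps^2)$.

Adding a common phase $\phi$ to $\theta$ multiplies $f_R$ by $e^{i(M-N)\phi}$. The integral over $\phi$ in eq.~(\ref{phase}) therefore projects $|\beta_R\rangle$ onto $N$ photons. The result is $|u\rangle^{\otimes N}$, with $u=\beta_R/|\beta_R|$, times a Poisson amplitude whose square is at most $p_N$. The two remaining phases carry the measure $d\sigma=(3\sqrt3/2\pi^2)\,d^2z$, because their period cell has area $4\pi^2/\sqrt3$ in the $\delta$ plane.

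Let $d\nu$ be the uniform probability measure on the Bloch sphere of $u$. The spin coherent states resolve the identity, $(N+1)\int|u\rangle\langle u|^{\otimes N}d\nu=1$ \cite{arecchi}. Thus $\V:\Psi\mapsto\sqrt{N+1}\,\langle u^{\otimes N}|\Psi\rangle$ is an isometry into $L^2(\nu)$.

We next compare $d\nu$ with $d\sigma$ for a fixed record. The rotation in eq.~(\ref{rotate}) preserves $\nu$. Before it, $d\nu=d^2s/[\pi(1+|s|^2)^2]$, where $s=Y'/X'$ for $b=0$ and $s=-(X'/Y')^*$ for $b=1$. On the disk $|z|\le\eps$ we have $s=O(\eps)$ and $ds=dz+O(\eps)|dz|$, since $T=1+O(\eps^2)$ does not depend on $z$. The map $z\mapsto u$ is therefore one-to-one on the disk, and $d\nu=[1+O(\eps)]d^2z/\pi$.

It follows that the truncated output equals $\V^\dag h_R$ for a function $h_R$ on the sphere satisfying
\begin{equation}
\begin{split}
|h_R|^2d\nu&\le\frac{p_N}{p_n^3(N+1)}\,\frac{d\sigma}{d\nu}\,|f_R|^2d\sigma\\
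&=[1+O(\eps)]\,|f_R|^2d\sigma .
\end{split}
\label{bessel}
\end{equation}
The leading constant here is exactly one:
\[
\frac{(2\pi n)^{3/2}}{(6\pi n)^{1/2}\,3n}\cdot\frac{3\sqrt3}{2\pi}=1.
\]
This is what makes the argument work. Equation~(\ref{bessel}) gives $\sum_R\|h_R\|^2\le1+O(\eps)$, whereas normalization gives $\sum_R\|\V^\dag h_R\|^2\ge1-O(\eps)$. Since $\V\V^\dag$ is a projection, we conclude that
\[
\sum_R\|h_R-\V\Psi_R\|^2=O(\eps).
\]
The measure $|h_R|^2d\nu$ has total mass $1-O(\eps)$, and it is bounded by $1+O(\eps)$ times the classical distribution of $(R,u)$. Hence the quantum distribution $|\V\Psi_R|^2d\nu$ differs from that classical distribution by $O(\sqrt\eps)$ in total variation. In particular, (i) and (iii) hold for the number-state input.

Property (ii) now shows that the wrong output is almost always empty. Put $\ell=\ln(1/\eps)$, and consider $\min(Nv,\ell)$ on accepted records. By eq.~(\ref{wrong}) and the comparison just proved, its quantum expectation is at most $1+O(\ell\sqrt\eps)$. For a state with $j$ photons in the wrong mode, $v$ has the beta distribution with parameters $(j+1,N-j+1)$. Coherences between different $j$ do not contribute, because $v$ is independent of the azimuth. For $j=0$ the expectation of $\min(Nv,\ell)$ is $1-O(\eps)$. It increases with $j$. For $j=1$ it approaches $2-(2+\ell)e^{-\ell}$ at large $N$, and so exceeds $3/2$ when $\eps_0$ is small. The total probability of $j\ge1$ is therefore $O(\ell\sqrt\eps)=O(\eps^{1/3})$.

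We can now restore the superposition. Write $\Psi_R^b$ for the output in branch $b$, and put
\[
B_0=\langle N,0|\Psi_R^0\rangle,\qquad B_1=\langle0,N|\Psi_R^1\rangle.
\]
Up to summed squared errors $O(\eps^{1/3})$, we may keep only accepted records and replace the two outputs by $B_0|N,0\rangle$ and $B_1|0,N\rangle$. Property (iii) then gives $\sum_R(|B_0|-|B_1|)^2=O(\eps^{1/3})$. Both amplitudes are known functions of the record, through eq.~(\ref{phase}). The final phase shift is $\arg(B_0/B_1)/N$, applied to the second output. By linearity, the N00N seed yields $(\Psi_R^0+\Psi_R^1)/\sqrt2$, which after this shift is
\[
B_0\,(|N,0\rangle+|0,N\rangle)/\sqrt2
\]
up to a summed squared error $O(\eps^{1/3})$. This proves eq.~(\ref{main}).

The seed itself can be made from number states. Send $|m,m,m\rangle$, with $k=3m$, through a tritter and herald on vacuum in $w$. The remaining state is
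\[
27^{-m/2}(m!)^{-3/2}\,(x^{\dag3}+y^{\dag3})^m|0\rangle.
\]
For $m=1$ this is the scheme of Pryde and White \cite{pryde}, and for general $m$ it is one of the combs of Ref.~\cite{armezzani} before filtering. Each of its two end terms has weight $(3m)!/(27^mm!^3)\sim\sqrt3/(2\pi m)$. The $l$th term has relative weight $\binom ml^2/\binom{3m}{3l}\le1/\binom ml$, so the infidelity is $O(1/m)$. Using this state as the seed changes $\F$ by $O(m^{-1/2})=O(\eps^4)$. Making $\lceil m/\eps\rceil$ attempts fails with probability $O(\eps)$ and uses $O(\eps^{-17})$ photons.

Choosing $\eps=(\ln n)^{-1/20}$ now gives the result stated in the abstract. All inputs are number states, the auxiliary ones hold $o(\log n)$ photons, at most $15\log_2n$ photons are lost for large $n$, and $\F\to1$.

To obtain Young's fringes, the outputs are sent to two identical, non-overlapping slits, and a counter array records the positions $\rho_1,\dots,\rho_N$ in the focal plane of a lens. Let $2\pi/q$ be the single-photon fringe period, and let $\bar\rho=\sum_i\rho_i/N$ be the centroid \cite{tsang}. Multiplication by $e^{iq\rho}$ translates the aperture field by the slit spacing. It carries one slit mode onto the other, and carries the other off both slits. For a normalized output $\Psi$, the visibility of the fringe with period $2\pi/(Nq)$ is therefore
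\begin{equation}
\begin{split}
V&=2\,\E\cos(Nq\bar\rho)\\
&=2\,\mathrm{Re}\,\langle\Psi|0,N\rangle\langle N,0|\Psi\rangle\ge2F-1.
\end{split}
\end{equation}
Averaged over accepted runs, $V\ge1-O(\eps^{1/3})$, and every such run contributes to the pattern. For classical light the $N$-photon component is a mixture of product states, so the same formula gives $V\le2^{1-N}$ \cite{rozema}. Centroid detection matters here. Our fidelity bound does not control the exponentially rare events registered by a pointlike $N$-photon absorber.

It remains to show that a logarithmic loss cannot be avoided. Take any number states $n_1\ge n_2\ge\dots\ge1$, and let $M$ now be their total photon number. Allow any finite sequence of passive networks, vacuum ports, counters, and feed-forward. If accepted outputs have $N\ge M-K$, we claim that
\begin{equation}
\F\le7(K+1)\,2^{10K}\prod_{j\ge2}(1+n_j)^{-1/4}.
\label{limit}
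\end{equation}

We may count all discarded modes, and then both outputs. The N00N fidelity is at most the sum of the probabilities of $|N,0\rangle$ and $|0,N\rangle$. It thus suffices to bound, by half the right side of eq.~(\ref{limit}), the probability $P$ that a given output receives at least $M-K$ photons. A record with $\kappa\le K$ counts elsewhere has amplitude $\langle\varphi|\mathbf n\rangle$. The vector $\varphi$ is obtained from the vacuum by $\kappa$ creation operators and the $(M-\kappa)$th power of one more.

Let $\Theta$ be the product thermal state with means $n_j$. The vector $\Theta^{1/2}\varphi$ has the same form as $\varphi$, so it holds at least $M-K$ photons in one mode. Since $|\mathbf n\rangle$ is an eigenvector of $\Theta$,
\begin{equation}
P\le\frac{G\,P_\Theta}{\langle\mathbf n|\Theta|\mathbf n\rangle}.
\label{compare}
\end{equation}
Here $P_\Theta$ is the probability of the same records for input $\Theta$. The number $G$ is the largest probability, over all modes, that $|\mathbf n\rangle$ has at least $M-K$ photons in that mode.

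To bound $G$, mark each photon independently with probability $1-\tau$, where $\tau=1/32$. Then $\tau^KG$ is at most the largest probability that all marked photons lie in one mode. Given the marked numbers $r_j$, that probability is multinomial, and it is at most $\prod_jp_{r_j}/p_{\sum r_j}\le e\sqrt M\prod_jp_{r_j}$. The sequence $(r+1)(r+2)p_r$ increases, and the binomial mean of $1/[(r_j+1)(r_j+2)]$ is at most $1/[(n_j+1)(n_j+2)(1-\tau)^2]$. Hence $\E p_{r_j}\le p_{n_j}/(1-\tau)^2$. We also have
\[
\frac{1}{\langle\mathbf n|\Theta|\mathbf n\rangle}=\prod_j(1+n_j)(1+1/n_j)^{n_j}
\]
and $(1+1/n)^np_n=ep_{n+1}$. Together these give
\begin{equation}
\frac{G}{\langle\mathbf n|\Theta|\mathbf n\rangle}\le\tau^{-K}e\sqrt M\prod_j1.16\sqrt{1+n_j}.
\label{overlap}
\end{equation}

To bound $P_\Theta$, regard $\Theta$ as a Gaussian mixture of coherent states, and read the counters one at a time. After $\kappa$ counts, the conditional density of $\alpha$ is proportional to $\prod_{i\le\kappa}|v_i\alpha|^2e^{-\alpha^\dag H\alpha}$ for some row vectors $v_i$. Initially $H=H_0=\mathrm{diag}(1/n_j)$, and a counter receiving $c\alpha$ adds $c^\dag c$ to $H$. The integral of this density is proportional to $\mathrm{per}(v_iH^{-1}v_l^\dag)/\det H$. The permanent is monotone on positive semidefinite matrices, because it is a multiple of a diagonal element of a tensor power. With $\bar c=cH^{-1}c^\dag$, the next count $\Delta\kappa$ therefore obeys
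\[
\E\,\tau^{\Delta\kappa}\le\frac1{1+(1-\tau)\bar c}\le(1+\bar c)^{-(1-\tau)}.
\]
As $\det H$ is multiplied by $1+\bar c$, the quantity $\tau^\kappa(\det H/\det H_0)^{1-\tau}$ is a supermartingale. When only the given output remains, $H=H_0+1-c^\dag c$ with $|c|\le1$. At that point $\det H/\det H_0\ge\prod_{j\ge2}(1+n_j)$.

Finally, expand the homogeneous polynomial $\prod_iv_i\alpha$ in the output amplitude and the Gaussian variables independent of it. Terms of different degree are orthogonal. The output count is thus a mixture of negative binomial distributions of orders $j+1\le\kappa+1$. Each gives the value $N=M-\kappa$ a probability equal to $(j+1)/(N+j+1)$ times a binomial probability, which is at most $(K+1)/(M+1)$. Hence
\begin{equation}
P_\Theta\le\frac{K+1}{M+1}\,\tau^{-K}\prod_{j\ge2}(1+n_j)^{-(1-\tau)}.
\label{thermal}
\end{equation}
Inserting eqs.~(\ref{overlap}) and (\ref{thermal}) into eq.~(\ref{compare}), and using $1.16<2^{7/32}$, proves eq.~(\ref{limit}).

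If $n_1\le0.9M$, the product $\prod_{j\ge2}(1+n_j)$ is at least $M/10$. If instead $n_1>0.9M$ and $K\le M/10$, the output contains the $(n_1-K)$th power of a single creation operator. It then has at least $0.8N$ photons in one mode. One of the two N00N terms does so only with exponentially small probability, and therefore $\F\le1/2+o(1)$. In every case, $\F\ge2/3$ requires
\begin{equation}
K\ge\left[\tfrac1{40}-o(1)\right]\log_2M.
\end{equation}
For single-photon inputs, eq.~(\ref{limit}) even requires $K\ge[1/40-o(1)]M$, so bright inputs are essential. Some infidelity is also unavoidable with three bright inputs and so few counts, since $x^{\dag N}+y^{\dag N}$ has no repeated factor (see Ref.~\cite{vanmeter}).

We have shown that number states can be turned into a N00N state with probability, fidelity, and photon yield all tending to one, and that the smallest achievable loss is of order $\log N$. The result is asymptotic. Its constants are not optimized, and we claim no advantage at the photon numbers of present experiments. Like Ref.~\cite{cable}, it takes large number states as given, and like any N00N source it needs a propagation loss well below $1/N$. Under these conditions, linear optics delivers double-slit fringes of nearly unit visibility whose super-resolution factor is nearly the full number of photons supplied.

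\end{document}
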